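\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tp}{\mathrm{t}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Modular representations of $Y_n$]{Modular representations of the Yangian $Y_n$\\ with arbitrary $p$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}

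\begin{abstract}
We classify all finite dimensional simple modules of the Yangian $Y_n$ of $\gl_n$ over an algebraically closed field of characteristic $p>0$, with no condition on $n$, on $p$, or on the action of the $p$-centre. The parametrisation is governed by the Smith normal form of the $p$-character. For $n=2$ we give a closed formula for the dimension of every such module. As an application we describe the simple $\gl_N$-modules whose $p$-character is nilpotent with two Jordan blocks of arbitrary sizes, for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the finite dimensional simple modules of the Yangian $Y_n=Y(\gl_n)$ were classified by Tarasov \cite{Ta85} for $n=2$ and by Drinfeld \cite{D88} in general; see \cite{Mol07}. They are all highest weight modules. Over a field $\kk$ of characteristic $p$, Brundan and Topley \cite{BT18} found a large central subalgebra of $Y_n$, the \emph{$p$-centre}. Its action on a finite dimensional simple module is recorded by a matrix
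\[
S\in 1+w^{-1}\Mat_n(\kk[[w^{-1}]]),\qquad w=u^p-u,
\]
which we call the \emph{$p$-character}. The modules with $S=1$ are those of the restricted Yangian $Y_n^{[p]}$.

Chang, Hu and Topley \cite{CHT24} classified the finite dimensional simple $Y_2^{[p]}$-modules. From this they obtained the dimensions of the simple $U_\chi(\gl_{2a})$-modules for nilpotent $\chi$ of Jordan type $(a,a)$. Recently H.~Chang, H.~Hu and Y.~Hu \cite{CHH26} extended the classification to the restricted Yangians of all classical types, for $p>3$. Both papers concern the trivial $p$-character. For general $S$ a simple module need not contain a highest vector, and a different method is required.

In this article we treat all $p$-characters. Write $\Nm f=f(u)f(u+1)\cdots f(u+p-1)$, and call $S$ \emph{admissible} if it is a scalar series times a matrix of polynomials in $w$. Such a matrix has a Smith normal form $\diag(\sigma_1,\dots,\sigma_n)$. Our results are the following.
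\begin{enumerate}
\setlength{\itemsep}{6pt}
\item Theorem~\ref{T:main} classifies the finite dimensional simple $Y_n$-modules. The $p$-characters which occur are exactly the admissible ones. The simple modules $V(S,\lambda)$ with $p$-character $S$ correspond bijectively to the tuples $\lambda=(\lambda_1,\dots,\lambda_n)$ of Laurent series in $u^{-1}$ with
\[
\Nm\lambda_i=\sigma_i,\qquad \lambda_i/\lambda_1\in\kk(u).
\]
For $S=1$ this is the classification by Drinfeld polynomials, for all $n$ and $p$.
\item Theorem~\ref{T:tensor} is a tensor product theorem for these modules. Theorem~\ref{T:dim} shows that $\dim V(S,\lambda)$ depends only on $\lambda$, and equals an explicit power of $p$ times the dimension of a highest weight module.
\item Theorem~\ref{T:two} gives a closed formula for the dimension of every finite dimensional simple $Y_2$-module. In contrast with the restricted case, these modules need not be twisted tensor products of evaluation modules (Remark~\ref{R:notev}).
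\item Theorem~\ref{T:gl} constructs the simple $U_\chi(\gl_{a+b})$-modules and gives their dimensions, for nilpotent $\chi$ of any Jordan type $(a,b)$ and any $p$.
\end{enumerate}
For $n\ge3$ we do not obtain closed dimension formulas. For $p\gg0$, the dimensions in (4) were computed geometrically by Dobrovolska, Nandakumar and Yang \cite{DNY}. The acknowledgments of \cite{CHT24} mention forthcoming work of Goodwin and Thomas, which we have not seen and which may overlap with (4).

Our method is to enlarge the category, by allowing polynomial solutions $T(u)$ of the RTT relation with arbitrary leading term (compare \cite{FPT22}). We show that tensoring with solutions whose $p$-character lies in $\GL_n(\kk[w])$ defines left and right actions of this group on the set of simple objects. These actions move any $p$-character to its Smith normal form, where highest weight theory applies.

Several ideas come from quantum groups at roots of unity. The matrix $S$ is the analogue of the averaged monodromy matrix of Tarasov \cite{Ta93}, who described the generic irreducible representations. Beck and Kac \cite{BKac96} classified the diagonal modules of quantum affine algebras by rational highest weights, and left the general classification open. Our actions play the role of the quantum coadjoint action \cite{DKP92}. Their orbits reflect Shapiro's classification of the symplectic leaves of monic matrix polynomials by Smith normal forms \cite{Sh16}.

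Section~\ref{S:pchar} sets up the $p$-character, and Section~\ref{S:class} proves the classification. Section~\ref{S:dim} deals with tensor products and dimensions. Section~\ref{S:gl} contains the application to $\gl_N$.\vspace{4pt}

\emph{The field $\kk$ is always algebraically closed, of characteristic $p>0$. A Laurent series or matrix polynomial is called monic if its leading coefficient is $1$.}

\section{The modular Yangian and its $p$-characters}\label{S:pchar}

\subsection{RTT modules}
The Yangian $Y_n$ is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r>0}t_{ij}^{(r)}u^{-r}$, for $1\le i,j\le n$, subject to
\begin{equation}\label{rtt}
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\end{equation}
With $T(u)=(t_{ij}(u))$ and $R(u)=u-\sum_{i,j}E_{ij}\otimes E_{ji}$, this reads
\begin{equation}\label{rtt2}
R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v).
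\end{equation}

\begin{Definition}
An \emph{RTT module} of size $n$ is a finite dimensional vector space $V$ with a matrix $T=T_V\in\Mat_n(\End V)((u^{-1}))$ satisfying \eqref{rtt}. A submodule is a subspace stable under all coefficients of all $t_{ij}(u)$. We call $V$ a \emph{polynomial module} if $T$ is a polynomial in $u$.
\end{Definition}

Finite dimensional $Y_n$-modules are the RTT modules with $T=1+O(u^{-1})$. The following standard constructions \cite[Chapter 1]{Mol07} preserve \eqref{rtt}, and do not use the form of the leading term.
\begin{itemize}
\item The tensor product $V\otimes W$, on which $t_{ij}$ acts as $\sum_k t_{ik}\otimes t_{kj}$. Thus $T_{V\otimes W}=T_VT_W$.
\item The shift $T(u+c)$, and the \emph{twist} $f(u)T(u)$ by a nonzero scalar series.
\item The matrix $AT(u)B$, for constant matrices $A\in\Mat_{m\times n}(\kk)$ and $B\in\Mat_{n\times m}(\kk)$. In particular every square submatrix of $T$ defines an RTT module.
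\item The contragredient module $V^\tp$, which is $V^*$ with $t_{ij}$ acting as $t_{ji}^*$. We have $(V\otimes W)^\tp\cong W^\tp\otimes V^\tp$.
\item The \emph{evaluation module} attached to a $\gl_n$-module, with $t_{ij}(u)=\delta_{ij}u+e_{ij}$.
\end{itemize}

For a constant row $x$ and column $y$, put $t_{xy}(u)=xT(u)y$. Relation \eqref{rtt} holds with rows and columns in place of indices. It gives $(u-v-1)[t_{xy}(u),t_{xy}(v)]=0$, so the coefficients of $t_{xy}(u)$ commute. Setting $v=u-1$ in \eqref{rtt}, we also get
\begin{equation}\label{sym}
\begin{aligned}
t_{xy}(u)t_{xy'}(u+1)&=t_{xy'}(u)t_{xy}(u+1),\\
t_{xy}(u)t_{x'y}(u-1)&=t_{x'y}(u)t_{xy}(u-1).
\end{aligned}
\end{equation}

\subsection{The $p$-character}
For a series $f(u)$ with commuting coefficients, let $\Nm f=\prod_{k\in\FF_p}f(u+k)$. This is invariant under $u\mapsto u+1$, so it is a Laurent series in $w^{-1}$, where $w=u^p-u$. Note that $\Nm(u+c)=w+c^p-c$. Put
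\[
s_{ij}=\Nm t_{ij}.
\]
In $Y_n$, the coefficients of these series generate the $p$-centre \cite[Theorem 6.9]{BT18}. For $Y_2$, part (2) of the next result is \cite[Corollary 2.6]{CHT24}. Its trigonometric analogue is due to Tarasov \cite{Ta93}.

\begin{Proposition}\label{P:norm}
The following hold for solutions of \eqref{rtt} with coefficients in any $\kk$-algebra.
\begin{enumerate}
\item $\Nm t_{xy}=\sum_{i,j}x_i^py_j^ps_{ij}$.
\item On a tensor product, $s_{ij}$ acts as $\sum_k s_{ik}\otimes s_{kj}$.
\item $s_{ij}(u)$ commutes with every $t_{kl}(v)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) By \eqref{sym}, the product $t_{xj_1}(u)t_{xj_2}(u+1)\cdots t_{xj_p}(u+p-1)$ is symmetric in $j_1,\dots,j_p$. The number of rearrangements of a nonconstant sequence of length $p$ is divisible by $p$. Hence $\Nm t_{xy}=\sum_jy_j^p\Nm t_{xj}$. Taking the factors in the opposite order gives the corresponding statement for $x$.

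(2) The series $s_{ij}$ acts as
\[
\sum_{k_1,\dots,k_p}t_{ik_1}(u)\cdots t_{ik_p}(u+p-1)\otimes t_{k_1j}(u)\cdots t_{k_pj}(u+p-1).
\]
The left factor is symmetric in $k_1,\dots,k_p$. The sum of the right factors over all rearrangements of a given sequence is the coefficient of $x_{k_1}\cdots x_{k_p}$ in $\Nm t_{xj}$. By (1), this vanishes unless the sequence is constant.

(3) Regard $R(u-v)$ as a matrix with respect to its first tensor factor. Its entries $\delta_{ij}(u-v)-E_{ji}$ define a shifted evaluation module. Their norms are $\delta_{ij}c$, where $c=(u-v)^p-(u-v)$. By (2), the $(i,j)$ entries of $R(u-v)T_1(u)$ and of $T_1(u)R(u-v)$ both have norm $c\,s_{ij}(u)$. By \eqref{rtt2}, $T_2(v)$ intertwines these two entries, so it commutes with $c\,s_{ij}(u)$. Now cancel $c$.
\end{proof}

We say that $V$ has \emph{$p$-character} $S=(S_{ij})\in\Mat_n(\kk((w^{-1})))$ if each $s_{ij}$ acts as the scalar $S_{ij}$. Every simple RTT module has a $p$-character, by Schur's lemma. The $p$-character of a tensor product is the product of the $p$-characters, and that of $V^\tp$ is the transpose of that of $V$.

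\begin{Lemma}\label{L:lead}
Let $V$ be a simple RTT module with $T=Cu^d+O(u^{d-1})$ and $C\ne0$. Then the entries of $C$ are scalars, and $S=(C_{ij}^p)w^d+O(w^{d-1})$.
\end{Lemma}
\begin{proof}
The coefficient of $u^{d+1}$ in \eqref{rtt} shows that $C_{ij}$ commutes with every $t_{kl}(v)$. Apply Schur's lemma and take norms.
\end{proof}

So a simple RTT module is a $Y_n$-module if and only if $S=1+O(w^{-1})$. If a simple polynomial module has monic $S$, then $T$ is monic of the same degree.

\subsection{Polynomial modules}
We show that every polynomial matrix is a $p$-character, and that polynomial modules account for all simple $Y_n$-modules.

\begin{Lemma}\label{L:exist}
For every $S\in\Mat_n(\kk[w])$ there is a nonzero polynomial module $X(S)$ with $p$-character $S$. For $S$ of degree at most $d$, these modules can be defined on a fixed vector space so that $T_{X(S)}$ depends polynomially on the coefficients of $S$.
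\end{Lemma}
\begin{proof}
For $M\in\Mat_m(\kk)$ consider the reduced enveloping algebra
\[
U(\gl_m)/(e_{ij}^p-\delta_{ij}e_{ij}-M_{ij}).
\]
As an evaluation module it has $p$-character $w+M$, and the action on its PBW basis depends polynomially on $M$. For $C\in\Mat_n(\kk)$, the matrix
\[
K(C)=\begin{pmatrix}w&C\\0&1\end{pmatrix}
\quad\text{is a submatrix of}\quad
w+\begin{pmatrix}0&0&C\\0&0&1\\0&0&0\end{pmatrix},
\]
namely the one in block rows $1,2$ and block columns $1,3$. So $K(C)$ is the $p$-character of a module of size $2n$. The upper right block of $K(C_0)K(C_1)\cdots K(C_d)$ is $\sum_rC_rw^r$. Take the corresponding submatrix of $T$ on the tensor product.
\end{proof}

The recurrence in the next proof is familiar from characteristic zero; see \cite{BKac96,GTL16}.

\begin{Lemma}\label{L:rational}
Every finite dimensional simple $Y_n$-module is a twist of a polynomial module.
\end{Lemma}
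\begin{proof}
Replace $T$ by $AT$, where $A\in\GL_n(\kk)$ has no zero entry. Then every $t_{ij}(u)$ is invertible. Put $e=t_{ij}^{-1}t_{il}$ and $f=t_{kj}t_{ij}^{-1}$. From \eqref{rtt} we get
\begin{align*}
(u-v)[t_{ij}(u),e(v)]&=t_{ij}(u)\bigl(e(v)-e(u)\bigr),\\
(u-v)[t_{ij}(u),f(v)]&=\bigl(f(u)-f(v)\bigr)t_{ij}(u).
\end{align*}
Write $e(v)=\sum_{s\ge0}e_sv^{-s}$. The first identity says that $[t_{ij}(u),e_s]=t_{ij}(u)\sum_{r\ge1}e_{r+s-1}u^{-r}$ for $s\ge1$. As $\End V$ is finite dimensional, there is a nontrivial relation $\sum_{s\geq1} c_se_s=0$. It follows that $\sum_sc_se_{r+s-1}=0$ for all $r\ge1$, so $e(u)$ is rational. Likewise $f(u)$ is rational. By \eqref{sym},
\[
t_{kl}(u)t_{11}(u)^{-1}=t_{kl}(u)t_{1l}(u)^{-1}\cdot t_{11}(u-1)^{-1}t_{1l}(u-1).
\]
Hence $T=G\,t_{11}$ with $G$ rational.

Now consider the equation
\[
R(u-v)\,G_1(u)\,x\,T_2(v)=T_2(v)\,G_1(u)\,x\,R(u-v)
\]
for an unknown $x\in\End V\otimes\kk((u^{-1}))$. Comparing powers of $v$ turns it into a linear system defined over $\kk(u)$. It has the solution $t_{11}$, so it has a nonzero rational solution $x$. Write $x=t_{11}y$. Since $y$ commutes with $R$, the equation and \eqref{rtt2} give $RT_1\,[y,T_2]=0$. Thus $y$ commutes with $T_2(v)$, and is a scalar series by Schur's lemma. So $yT=Gx$ is rational, and it remains to clear denominators.
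\end{proof}

\section{Representations of $Y_n$}\label{S:class}

\subsection{Highest weight modules}
A nonzero vector $\xi$ of an RTT module is a \emph{highest vector} of weight $\lambda=(\lambda_1,\dots,\lambda_n)$ if $t_{ij}\xi=0$ for $i<j$ and $t_{ii}\xi=\lambda_i\xi$ for all $i$. If the module has $p$-character $S$, then $\Nm\lambda_i=S_{ii}$. A tensor product of highest vectors is a highest vector, and the weights multiply componentwise.

\begin{Lemma}\label{L:high}
Let $V$ be a nonzero polynomial module.
\begin{enumerate}
\item If $V$ has a diagonal $p$-character, then it contains a highest vector.
\item If $V$ is generated by a highest vector $\xi$, then $\xi$ generates $V$ under the coefficients of the $t_{ij}$ with $i>j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By the kernel of a series we mean the common kernel of its coefficients. Let $j>1$. On any nonzero subspace which they preserve, the coefficients of $t_{1j}$ have a common eigenvector. The eigenvalue has norm $S_{1j}=0$, so it is zero. By \eqref{rtt}, $t_{1j}$ preserves $\ker t_{1l}$ for all $j,l$. It follows that $V_1=\bigcap_{l>1}\ker t_{1l}$ is nonzero and stable under $t_{11}$.

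For $l>1$ the right side of \eqref{rtt} with $i=1$ vanishes on $V_1$. Hence the $t_{kl}$ with $k,l>1$ preserve $V_1$ and commute with $t_{11}$ there. A common eigenspace of the coefficients of $t_{11}$ in $V_1$ is therefore a polynomial module of size $n-1$ with diagonal $p$-character. We conclude by induction on $n$.

(2) Write $t_{ij}=\sum_{r=0}^dt_{ij}^{[r]}u^r$. By \eqref{rtt}, $[t_{ij}^{[r]},t_{kl}^{[s]}]$ is a linear combination of products of two coefficients whose superscripts add up to $r+s+1$. By downward induction on the sum of the superscripts, every monomial of given length is a combination of monomials ordered in any prescribed way. Put the factors with $i>j$ on the left and those with $i<j$ on the right.
\end{proof}

A \emph{polynomial weight} is an $n$-tuple $\lambda$ of monic polynomials in $u$. We write $\Nm\lambda=\diag(\Nm\lambda_1,\dots,\Nm\lambda_n)$.

\begin{Proposition}\label{P:hw}
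For each polynomial weight $\lambda$ there is a unique simple polynomial module $L(\lambda)$ with $p$-character $\Nm\lambda$ and a highest vector of weight $\lambda$. Every simple polynomial module whose $p$-character is diagonal with monic entries is isomorphic to exactly one $L(\lambda)$. Moreover:
\begin{enumerate}
\item $L(\lambda)^\tp\cong L(\lambda)$, and highest vectors of these two modules pair nontrivially;
\item $L(\lambda\mu)$ is a composition factor of $L(\lambda)\otimes L(\mu)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For a module $V$, let $V_-$ be the sum of the images of the coefficients of the $t_{ij}$ with $i>j$. Suppose that $V$ is simple with diagonal $p$-character. Choose highest vectors $\xi\in V$ and $\phi\in V^\tp$. Then $\phi(V_-)=0$, and $V=\kk\xi+V_-$ by Lemma~\ref{L:high}. So $\phi(\xi)\neq0$, and $\xi$ and $\phi$ have the same weight. In particular all highest vectors of $V$ have the same weight.

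Let $V'\not\cong V$ be another such module, with a highest vector $\xi'$ of the same weight. Then the highest vector $(\xi,\xi')$ generates $V\oplus V'$, so $(V\oplus V')_-$ has codimension at most one. But $V_-\ne V$ and $V'_-\ne V'$, a contradiction. This proves uniqueness and (1).

A module with diagonal $p$-character which contains a highest vector has a simple subquotient with the same highest weight. This gives (2), and reduces existence to the weights $(1,\dots,u+c,\dots,1)$. A composition factor of $X(\diag(1,\dots,w+c^p-c,\dots,1))$ has highest weight $(1,\dots,u+c+k,\dots,1)$ for some $k\in\FF_p$. Apply the shift $u\mapsto u-k$.
\end{proof}

\subsection{The dressing action}
Let $\Gamma=\GL_n(\kk[w])$. We say that a nonzero module is \emph{isotypic of type $V$} if all its composition factors are isomorphic to $V$.

\begin{Proposition}\label{P:dress}
Let $V$ be a simple polynomial module and $g\in\Gamma$. There is a simple polynomial module $g\cdot V$ such that $X\otimes V$ is isotypic of type $g\cdot V$ for every nonzero polynomial module $X$ with $p$-character $g$. Tensoring on the right defines $V\cdot g$ in the same way. These are commuting left and right actions of $\Gamma$ on the isomorphism classes of simple polynomial modules.
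\end{Proposition}
\begin{proof}
By Lemma~\ref{L:lead}, every composition factor of a polynomial module with $p$-character $1$ is the trivial module $\kk$, with $T=1$. Let $W$ be a composition factor of $X(g)\otimes V$. Then $X(g^{-1})\otimes W$ is a subquotient of $X(g^{-1})\otimes X(g)\otimes V$, so it is isotypic of type $V$. Hence $X\otimes V$ is a subquotient of $X\otimes X(g^{-1})\otimes W$, which is isotypic of type $W$. Put $g\cdot V=W$. The last assertion follows from associativity of the tensor product.
\end{proof}

If $V$ has $p$-character $S$, then $g\cdot V\cdot h$ has $p$-character $gSh$. The next result shows that stabilisers act trivially on highest weight modules.

\begin{Proposition}\label{P:stab}
Let $\lambda$ be a polynomial weight and $\sigma=\Nm\lambda$. If $g,h\in\Gamma$ satisfy $g\sigma h=\sigma$, then $g\cdot L(\lambda)\cdot h\cong L(\lambda)$.
\end{Proposition}
\begin{proof}
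A constant $c\in\kk^\times$ acts on either side as the twist by $c^{1/p}$. So we may replace $(g,h)$ by $(cg,c^{-1}h)$ and assume that $\det g=\det h=1$. For $z\in\kk$ put
\[
g_z=1+z(g-1),\qquad h_z=\adj\bigl(1+z(h^{-1}-1)\bigr),
\]
where $\adj$ denotes the adjugate matrix. Since $\sigma^{-1}g\sigma=h^{-1}$, we have $g_z\sigma h_z=\det(g_z)\,\sigma$. By Lemma~\ref{L:exist}, the modules
\[
M_z=X(g_z)\otimes L(\lambda)\otimes X(h_z)
\]
form a polynomial family on a fixed vector space $M$. They have diagonal $p$-characters. The module $M_0$ is isotypic of type $L(\lambda)$, and $M_1$ is isotypic of type $g\cdot L(\lambda)\cdot h$.

The pairs $(z,\kk\xi)$ such that $\xi$ is a highest vector of $M_z$ form a closed subset $I\subseteq\mathbb A^1\times\mathbb P(M)$. The projection $I\to\mathbb A^1$ is closed, and it is surjective by Lemma~\ref{L:high}. So some irreducible component $I_0$ maps onto $\mathbb A^1$. The weight $\nu$ of $\xi$ is a tuple of polynomials of bounded degree, whose coefficients are regular functions on $I_0$. It satisfies $\Nm\nu_i=\det(g_z)\Nm\lambda_i$.

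Therefore at each point of $I_0$ there is a polynomial weight $\mu$ with $\Nm\mu=\sigma$ and $\mu_i\mid\nu_i$ for all $i$. There are finitely many such $\mu$, and each divisibility condition is closed. Hence a single $\mu$ works on all of $I_0$. For $z=0$ and $z=1$ we have $\det g_z=1$, and so $\nu=\mu$. Thus $L(\mu)$ is a composition factor of both $M_0$ and $M_1$.
\end{proof}

\subsection{The classification}
Suppose that $S\in\GL_n(\kk((w^{-1})))$ is a scalar series times a polynomial matrix. By the Smith normal form over $\kk[w]$ we can write
\begin{equation}\label{smith}
S=g\,\diag(\sigma_1,\dots,\sigma_n)\,h,\qquad g,h\in\Gamma,
\end{equation}
where the $\sigma_i\in\kk((w^{-1}))$ are monic and $\sigma_{i+1}/\sigma_i\in\kk[w]$. The $\sigma_i$ are unique, since $\sigma_1\cdots\sigma_k$ generates the $\kk[w]$-module spanned by the $k\times k$ minors of $S$. We call $S$ \emph{admissible} if in addition $S=1+O(w^{-1})$.

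\begin{Definition}
A \emph{label} of $S$ is a tuple $\lambda=(\lambda_1,\dots,\lambda_n)$ in $\kk((u^{-1}))$ with $\Nm\lambda_i=\sigma_i$ and $\lambda_i/\lambda_1\in\kk(u)$ for all $i$. The $\lambda_i$ are automatically monic.
\end{Definition}

If $S$ is polynomial and the label $\lambda$ is a polynomial weight, we put
\[
V(S,\lambda)=g\cdot L(\lambda)\cdot h.
\]
By Proposition~\ref{P:stab}, this does not depend on the choice of $g$ and $h$ in \eqref{smith}. Propositions~\ref{P:hw} and~\ref{P:dress} now give the following.

\begin{Proposition}\label{P:poly}
Let $S\in\Mat_n(\kk[w])$ with $\det S\ne0$. Then $\lambda\mapsto V(S,\lambda)$ is a bijection from the polynomial labels of $S$ to the isomorphism classes of simple polynomial modules with $p$-character $S$. \qed
\end{Proposition}

For a general label $\lambda$ of a general $S$, choose a monic series $f$ such that $\lambda/f$ is a polynomial weight. Then $S/\Nm f$ is polynomial. We define $V(S,\lambda)$ to be the twist of $V(S/\Nm f,\lambda/f)$ by $f$. Twisting commutes with the actions of $\Gamma$, and twisting by a monic polynomial $q$ sends $L(\mu)$ to $L(q\mu)$. So the definition is unchanged if $f$ is replaced by $f/q$. It is therefore independent of $f$.

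\begin{Theorem}\label{T:main}
The map $(S,\lambda)\mapsto V(S,\lambda)$ is a bijection from the pairs consisting of an admissible matrix $S$ and a label $\lambda$ of $S$ to the isomorphism classes of finite dimensional simple $Y_n$-modules. The module $V(S,\lambda)$ has $p$-character $S$, and every admissible $S$ occurs.
\end{Theorem}
\begin{proof}
By Lemma~\ref{L:lead}, $V(S,\lambda)$ is a $Y_n$-module when $S$ is admissible. The map is surjective by Lemma~\ref{L:rational} and Proposition~\ref{P:poly}.

Suppose that $V(S,\lambda)\cong V(S',\lambda')$, and that these modules are defined using series $f$ and $f'$. Then $S=S'$. Both $T/f$ and $T/f'$ are polynomial, so $f/f'$ is rational. We may therefore choose $f=f'$, and Proposition~\ref{P:poly} gives $\lambda=\lambda'$.

Finally, the norm map of a finite extension of complete discretely valued fields with algebraically closed residue field is surjective \cite[Chapter V, \S5]{Ser79}. So $\sigma_1=\Nm\lambda_1$ for some $\lambda_1$. Each $\sigma_i/\sigma_1$ is the norm of a polynomial, so $S$ has a label.
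\end{proof}

\begin{Remark}
Let $S=1$. Then $V(1,\lambda)$ has highest weight $\lambda$, and the conditions on $\lambda$ are that $\Nm\lambda_i=1$ and that $\lambda_i/\lambda_{i+1}$ is rational. By Hilbert's Theorem 90, a rational function of norm $1$ has the form $P(u+1)/P(u)$. Multiplying $P$ by the norm of its denominator makes it a polynomial. We recover \cite[Theorems 3.6 and 3.11]{CHT24}, and obtain their analogues for all $n$ and $p$. For $\mathfrak{sl}_n$ and $p>3$, see \cite[Theorem 7.7]{CHH26}.
\end{Remark}

\section{Tensor products and dimensions}\label{S:dim}

Twisting does not change dimensions. So in this section all modules, $p$-characters and labels are polynomial, unless we say otherwise.

\subsection{A tensor product theorem}
For a module $V$, let $\det T_V\in\kk[u]$ be the determinant of $T_V(u)$ as an operator on $\kk^n\otimes V$.

\begin{Lemma}\label{L:det}
If $V$ has $p$-character $S$ with $\det S\neq0$, then $\Nm(\det T_V)=(\det S)^{\dim V}$.
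\end{Lemma}
\begin{proof}
The module $V\otimes X(\adj S)$ has a nonzero scalar $p$-character. By Lemma~\ref{L:lead}, $T$ has an invertible leading coefficient on each of its composition factors. Hence $T_V$ is invertible over $\kk(u)$. Write $T_V^{-1}=(t'_{ij})$.

Inverting \eqref{rtt2} shows that the operators $(t'_{ij})^*$ make $V^*$ an RTT module, not necessarily polynomial. The pairing $V^*\otimes V\to\kk$ is a homomorphism to the trivial module. By Proposition~\ref{P:norm}(2), $V^*$ has $p$-character $S^{-1}$. In particular $\Nm t'_{nn}=(S^{-1})_{nn}$.

We use induction on $n$, the case $n=1$ being clear. Let $\bar T$ and $\bar S$ be the upper left submatrices of size $n-1$. After permuting rows we may assume that $\det\bar S\ne0$. Jacobi's identity for complementary minors gives
\[
\det T_V\cdot\det t'_{nn}=\det\bar T,\qquad \det S\cdot(S^{-1})_{nn}=\det\bar S.
\]
Take norms in the first equation and apply the induction hypothesis to $\bar T$.
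\end{proof}

The next argument adapts the uniqueness of spectral divisors of monic matrix polynomials; see \cite{GLR82}.

\begin{Proposition}\label{P:simple}
Let $V$ and $W$ be simple modules whose $p$-characters $S_V$, $S_W$ have nonzero coprime determinants. If $S_V$ or $S_W$ is monic, then $V\otimes W$ is simple.
\end{Proposition}
\begin{proof}
Passing to contragredient modules if necessary, we may assume that $S_V$, and hence $T_V$, is monic of degree $d$. Let $M\subseteq V\otimes W$ be a submodule. Put
\[
U=\kk^n\otimes V\otimes W,\qquad U'=\kk^n\otimes M,\qquad T=T_VT_W.
\]
Let $Z$ be the set of roots of $\det S_V(u^p-u)$.

By Lemma~\ref{L:det}, the $\kk[u]$-module $U[u]/T_VU[u]$ is supported on $Z$, whereas $T_VU[u]/TU[u]\cong U[u]/T_WU[u]$ is supported away from $Z$. So $U[u]/T_VU[u]$ is the $Z$-primary part of $U[u]/TU[u]$. Since $T$ is injective on $(U/U')[u]$, the module $U'[u]/TU'[u]$ embeds in $U[u]/TU[u]$. Its $Z$-primary part is thus isomorphic to the image $C$ of $U'[u]$ in $U[u]/T_VU[u]$.

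It follows that $\dim C$ is the number of roots of $\det T_M$ in $Z$, counted with multiplicity. Applying Lemma~\ref{L:det} to $M$, we get
\[
\dim C=\dim M\cdot\deg_w\det S_V=d\dim U'.
\]
As $T_V$ is monic, each class in $U[u]/T_VU[u]$ has a unique representative of degree less than $d$. By the dimension count, the representatives of the classes in $C$ are exactly the elements of $U'[u]$ of degree less than $d$. For $x\in U'$, the representative of $u^dx$ is $u^dx-T_Vx$. Hence $T_Vx\in U'[u]$.

So $T_V$ preserves $U'\otimes\kk(u)$, and therefore so does $T_W=T_V^{-1}T$. By Burnside's theorem, $M$ is stable under $\End V\otimes\End W$.
\end{proof}

\begin{Lemma}\label{L:coprime}
If $\det\Nm\lambda$ and $\det\Nm\mu$ are coprime, then $L(\lambda)\otimes L(\mu)$ is isotypic of type $L(\lambda\mu)$.
\end{Lemma}
\begin{proof}
Let $L(\nu)$ be a composition factor, and put $\mu_i'=\prod_{j\ne i}\mu_j$. By Proposition~\ref{P:hw}(2), $L(\nu\mu')$ is a composition factor of $L(\lambda)\otimes L(\kappa)$ for some composition factor $L(\kappa)$ of $L(\mu)\otimes L(\mu')$. The $p$-character of $L(\kappa)$ is the monic scalar matrix $\det\Nm\mu$. By Proposition~\ref{P:simple}, $L(\lambda)\otimes L(\kappa)\cong L(\lambda\kappa)$.

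Thus $\nu\mu'=\lambda\kappa$, and so $\lambda_i\mid\nu_i$. Tensoring on the other side shows in the same way that $\mu_i\mid\nu_i$. Comparing degrees gives $\nu=\lambda\mu$.
\end{proof}

\begin{Theorem}\label{T:tensor}
Suppose that $\det S$ and $\det S'$ are nonzero and coprime. Then the module $V(S,\lambda)\otimes V(S',\mu)$ is isotypic of type $V(SS',\lambda\mu)$. It is simple if $S$ or $S'$ is monic.
\end{Theorem}
\begin{proof}
Write $S=g\sigma h$ and $S'=g'\sigma'h'$, with $\sigma=\Nm\lambda$ and $\sigma'=\Nm\mu$. After rescaling we have $hg'\in\SL_n(\kk[w])$. This group is generated by elementary matrices. By coprimality, each elementary matrix is a product of one congruent to $1$ modulo $\det\sigma$ and one congruent to $1$ modulo $\det\sigma'$. Congruence subgroups are normal, so
\[
hg'=k_1k_2,\qquad k_1\equiv1\bmod\det\sigma,\qquad k_2\equiv1\bmod\det\sigma',
\]
with $k_1,k_2\in\SL_n(\kk[w])$.

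The matrices $l_1=\sigma k_1\sigma^{-1}$ and $l_2=\sigma'^{-1}k_2\sigma'$ lie in $\Gamma$. Proposition~\ref{P:stab} gives $L(\lambda)\cdot k_1\cong l_1\cdot L(\lambda)$ and $k_2\cdot L(\mu)\cong L(\mu)\cdot l_2$. So the given tensor product has the same set of composition factors as
\[
X(gl_1)\otimes L(\lambda)\otimes L(\mu)\otimes X(l_2h').
\]
By Lemma~\ref{L:coprime}, this is isotypic of type $gl_1\cdot L(\lambda\mu)\cdot l_2h'$. That module is $V(SS',\lambda\mu)$, because $SS'=gl_1\,\sigma\sigma'\,l_2h'$ and $\sigma\sigma'$ is in Smith normal form. The last assertion is Proposition~\ref{P:simple}.
\end{proof}

\subsection{Dimensions}
If $\det P$ is squarefree, then the labels of $P$ are the tuples $(1,\dots,1,\kappa)$ with $\Nm\kappa=\det P$, where we assume $P$ monic. We write $V(P,\kappa)$ for the corresponding module.

\begin{Lemma}\label{L:generic}
If $P$ is monic and $\det P$ is squarefree, then $\dim V(P,\kappa)=p^{(n-1)\deg\kappa/2}$.
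\end{Lemma}
\begin{proof}
Let $d=\deg P$, so that $\deg\kappa=nd$. The case $d=0$ is trivial. If $d=1$, then $V(P,\kappa)$ is a simple $\gl_n$-module with regular semisimple $p$-character. Such a module has dimension $p^{n(n-1)/2}$ \cite{FP88}.

Let $d>1$. For each root $c$ of $\det P$ choose $0\ne v_c\in\ker P(c)$. The vectors $(v_c,cv_c,\dots,c^{d-1}v_c)$ are eigenvectors of the companion matrix of $P$, for $nd$ distinct eigenvalues. So they span $\kk^{nd}$, and some $n$ of the $v_c$ form a basis of $\kk^n$. Define $C\in\Mat_n(\kk)$ by $Cv_c=cv_c$ on this basis. The remainder of $P$ on right division by $w-C$ kills the basis, so $P=P_1(w-C)$ with $P_1$ monic. Now use Theorem~\ref{T:tensor} and induction.
\end{proof}

Every finite dimensional simple $Y_n$-module is a twist of some $V(S,\lambda)$ with $S$ a monic polynomial matrix. The next theorem therefore covers all of them.

\begin{Theorem}\label{T:dim}
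Let $S$ be monic, with label $\lambda$. Choose a polynomial weight $\theta$ such that the $\lambda_i\theta_i$ all have the same degree, and such that $\tau=\Nm(\theta_1\cdots\theta_n)$ is squarefree and coprime to $\det S$. Put $r=\sum_i\deg\theta_i$. Then
\[
\dim V(S,\lambda)=p^{-(n-1)r/2}\dim L(\lambda\theta).
\]
In particular, the dimension of a finite dimensional simple $Y_n$-module depends only on its label.
\end{Theorem}
\begin{proof}
The matrix $S'=\Nm(\lambda\theta)$ is monic. The label of $L(\theta)$ has the form $(1,\dots,1,\vartheta)$ with $\Nm\vartheta=\tau$. By Lemma~\ref{L:coprime} and Theorem~\ref{T:tensor},
\[
L(\lambda\theta)\cong V\bigl(S',(\lambda_1,\dots,\lambda_{n-1},\lambda_n\vartheta)\bigr).
\]
Put $\sigma=\Nm\lambda$ and $D=\diag(1,\dots,1,\tau)$, and write $S=g\sigma h$ and $S'=g'D\sigma h'$ with $g,h,g',h'\in\Gamma$. For a monic matrix $Y$ of fixed large degree, set
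\[
P=g'Dg^{-1}+(\det S')^2\,Y,\qquad Q=h'^{-1}h+\det(S')\adj(S')\,YS.
\]
Then $P$ and $Q$ are monic and $PS=S'Q$. Moreover $\det Q$ is coprime to $\det S'$, and $\det P=\tau\det Q$.

We claim that $\det P$ is squarefree for general $Y$. A multiple root $c$ of $\det P$ must satisfy $\det S'(c)\ne0$. For such $c$, the map $Y\mapsto(P(c),\frac{dP}{dw}(c))$ is an affine surjection onto the pairs of matrices $(A,B)$. The point $c$ is a multiple root exactly when $\det A=\tr(\adj(A)B)=0$. This condition has codimension two, because $\det$ is irreducible and $\adj A\ne0$ when $A$ has rank $n-1$. As $c$ varies in a curve, the claim follows.

Fix such a $Y$, and choose $\kappa$ with $\Nm\kappa=\det Q$. By Theorem~\ref{T:tensor}, the modules
\[
V(P,\vartheta\kappa)\otimes V(S,\lambda)\qquad\text{and}\qquad L(\lambda\theta)\otimes V(Q,\kappa)
\]
are simple, with the same $p$-character and the same label. So they are isomorphic. Compare their dimensions using Lemma~\ref{L:generic}.
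\end{proof}

\subsection{The case $n=2$}
For $x\in\FF_p$, let $\langle x\rangle\in\{1,\dots,p\}$ be the representative of $x+1$. For $x\in\kk\setminus\FF_p$, put $\langle x\rangle=p$. For $\alpha,\beta\in\kk$, the module $L(\alpha,\beta):=L(u+\alpha,u+\beta)$ is an evaluation module. It has a basis $\xi_r=e_{21}^r\xi_0$, for $0\le r<\langle\alpha-\beta\rangle$, with
\[
t_{11}\xi_r=(u+\alpha-r)\xi_r,\quad t_{22}\xi_r=(u+\beta+r)\xi_r,\quad t_{12}\xi_r=r(\alpha-\beta-r+1)\xi_{r-1}.
\]
The following definition extends the one in \cite{CHT24}.

\begin{Definition}
Let $a\le b$. A pair $\alpha\in\kk^a$, $\beta\in\kk^b$ is \emph{non-decreasing} if $\langle\alpha_i-\beta_i\rangle\le\langle\alpha_j-\beta_l\rangle$ whenever $i\le j\le a$ and $i\le l\le b$.
\end{Definition}

Any pair becomes non-decreasing after reordering $\alpha$ and $\beta$: choose a minimal $\langle\alpha_j-\beta_l\rangle$, move both entries to the front, and repeat. For a non-decreasing pair put
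\begin{equation}\label{M}
M=L(\alpha_1,\beta_1)\otimes\cdots\otimes L(\alpha_a,\beta_a),\qquad \rho(u)=\prod_{j=a+1}^b(u+\beta_j),
\end{equation}
and let $\xi=\xi_0\otimes\dots\otimes\xi_0$. The next proof follows \cite[Proposition 3.3.2]{Mol07}, which was adapted to characteristic $p$ in \cite{Kal20} and \cite[Proposition 3.7]{CHT24}. The extra generality in part (1) is needed in Section~\ref{S:gl}.

\begin{Lemma}\label{L:string}
\begin{enumerate}
\item If $\eta\in M[u]$ and $\zeta\in M$ satisfy $t_{11}\eta+\rho\,t_{12}\zeta=0$, then $\eta=0$ and $\zeta\in\kk\xi$.
\item $M$ is simple.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) We use induction on $a$, the case $a=0$ being clear. Write $M=L(\alpha_1,\beta_1)\otimes M'$, and expand $\eta=\sum_r\xi_r\otimes\eta_r$ and $\zeta=\sum_r\xi_r\otimes\zeta_r$. Put $x_r=t_{11}\eta_r+\rho\,t_{12}\zeta_r$ and $y_r=t_{21}\eta_r+\rho\,t_{22}\zeta_r$. The hypothesis says that, for all $r$,
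\begin{equation}\label{rec}
(u+\alpha_1-r)x_r+(r+1)(\alpha_1-\beta_1-r)y_{r+1}=0.
\end{equation}
Let $s$ be maximal with $(\eta_s,\zeta_s)\ne0$. Then $x_s=0$. By induction $\eta_s=0$ and $\zeta_s$ is a nonzero multiple of the highest vector of $M'$. Hence $y_s=\prod_{j=2}^b(u+\beta_j)\zeta_s$.

Suppose that $s>0$. Take $r=s-1$ and $u=s-1-\alpha_1$ in \eqref{rec}. Since $s<p$, we find that $\alpha_1-\beta_j=s-1$ for some $j\geq1$. Then $\langle\alpha_1-\beta_j\rangle=s<\langle\alpha_1-\beta_1\rangle$, a contradiction. So $s=0$, as required.

(2) By (1) and Lemma~\ref{L:high}, every nonzero submodule of $M$ contains $\xi$. Now consider $M^\tp\cong L(\alpha_a,\beta_a)\otimes\dots\otimes L(\alpha_1,\beta_1)$. Expanding in the last factor, a vector $\sum_r\zeta_r\otimes\xi_r$ is killed by $t_{12}$ exactly when
\[
(u+\beta_1+r)t_{12}\zeta_r+(r+1)(\alpha_1-\beta_1-r)t_{11}\zeta_{r+1}=0
\]
for all $r$. Argue as in (1), evaluating at $u=1-s-\beta_1$. If $s>0$ we get $\alpha_j-\beta_1=s-1$ for some $j$, which is again impossible.

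So every nonzero submodule of $M^\tp$ contains the tensor product $\phi$ of the highest vectors. By Proposition~\ref{P:hw}(1), $\phi(\xi)\neq0$. A nonzero proper submodule of $M$ would contain $\xi$ and be annihilated by $\phi$, so there is none.
\end{proof}

\begin{Theorem}\label{T:two}
Let $V(S,\lambda)$ be any finite dimensional simple $Y_2$-module. Write
\[
\lambda_1=f(u)\prod_{i=1}^a(u+\alpha_i),\qquad\lambda_2=f(u)\prod_{j=1}^b(u+\beta_j)
\]
with $f\in\kk((u^{-1}))$. Then $b-a$ is even and nonnegative. If the roots are ordered so that $(\alpha,\beta)$ is non-decreasing, then
\[
\dim V(S,\lambda)=p^{(b-a)/2}\prod_{i=1}^a\langle\alpha_i-\beta_i\rangle.
\]
\end{Theorem}
\begin{proof}
After twisting by $f^{-1}$ we may assume that $f=1$ and that $S$ is a monic polynomial matrix. Then $a+b=2\deg S$, and $a\le b$ because $\sigma_1\mid\sigma_2$.

Choose $\alpha_{a+1},\dots,\alpha_b$ in distinct cosets of $\FF_p$ which contain none of the given $\alpha_i$ and $\beta_j$. Put $\theta=(\prod_{i>a}(u+\alpha_i),1)$. The extended pair is still non-decreasing, because $\langle\alpha_i-\beta_j\rangle=p$ for $i>a$. By Lemma~\ref{L:string},
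\[
\dim L(\lambda\theta)=p^{b-a}\prod_{i=1}^a\langle\alpha_i-\beta_i\rangle.
\]
Now apply Theorem~\ref{T:dim} with $r=b-a$.
\end{proof}

\begin{Remark}\label{R:notev}
The matrix $S=w^2+E_{12}$ has Smith normal form $\diag(1,w^4)$. So each $V(S,\lambda)$ has dimension $p^2$, and its twist by $u^{-2}$ is a simple $Y_2$-module. Suppose that it were a twist of a tensor product of evaluation modules. Simple $\gl_2$-modules have dimension at most $p$, and the one dimensional ones only contribute twists. So there would be exactly two other factors, giving $S=\varphi\cdot(w+C_1)(w+C_2)$ with $\varphi$ a monic scalar series of degree $0$. Since $S_{12}=1$, the series $\varphi^{-1}$ is a polynomial, so $\varphi=1$. Then $C_2=-C_1$ and $C_1^2=-E_{12}$, which is impossible for a $2\times2$ matrix.
\end{Remark}

\section{Applications: two-row nilpotent $p$-characters}\label{S:gl}

Fix integers $1\le a\le b$, and put $N=a+b$ and $m=b-a$. Let $\chi\in\gl_N^*$ correspond under the trace form to a nilpotent matrix with Jordan blocks of sizes $a$ and $b$. Half the dimension of its orbit is $d_\chi=\binom N2-a$.

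\subsection{Restricted shifted Yangians}
The Drinfeld generators of $Y_2$ are the coefficients of the series $d_1,d_2,e,f$ defined by
\[
t_{11}=d_1,\qquad t_{12}=d_1e,\qquad t_{21}=fd_1,\qquad t_{22}=fd_1e+d_2.
\]
The shifted Yangian $Y_2(m)$ is the subalgebra generated by the $d_i^{(r)}$ and $f^{(r)}$ with $r>0$ and the $e^{(r)}$ with $r>m$. By \cite[\S4]{BT18}, it is presented by the commutativity of the $d_i^{(r)}$, the relations among the $f^{(r)}$ which hold in $Y_2$, and
\begin{align}
[d_i(u),e^{(s)}]&=(-1)^{i-1}d_i(u)\sum_{r>0}e^{(r+s-1)}u^{-r},\label{de}\\
[d_i(u),f^{(s)}]&=(-1)^{i}\sum_{r>0}f^{(r+s-1)}u^{-r}\,d_i(u),\label{df}\\
[e^{(r)},f^{(s)}]&=-(d_1^{-1}d_2)^{(r+s-1)},\label{ef}\\
[e^{(r)},e^{(s)}]&=\sum_{t=r}^{s-1}e^{(t)}e^{(r+s-1-t)}\qquad(r<s).\label{ee}
\end{align}
The elements $(e^{(r)})^p$ and $(f^{(r)})^p$, and the coefficients of $\Nm d_i-1$, are central \cite[\S5]{BT18}. Let $\mathcal W$ be the quotient of $Y_2(m)$ by these elements and by the $d_1^{(r)}$ with $r>a$. We use two known results.
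\begin{itemize}
\item By \cite[Theorem 1.1]{GT21}, $\mathcal W$ is isomorphic to the restricted finite $W$-algebra of $\chi$. Premet's theorem (\cite{Pre02}, see \cite{GT21} for this setting) then gives
\begin{equation}\label{premet}
U_\chi(\gl_N)\cong\Mat_{p^{d_\chi}}(\mathcal W).
\end{equation}
\item The form $\chi$ is conjugate to one in standard Levi form. So the simple $U_\chi(\gl_N)$-modules are in bijection with the orbits of the product of symmetric groups $\mathfrak S_a\times\mathfrak S_b$ on $\FF_p^N$; see \cite{FP90} and \cite[\S10]{Jan97}.
\end{itemize}

The following map is a specialisation of an iterated baby comultiplication of Brundan and Kleshchev \cite{BK06}. Two-row modules in characteristic zero are studied in \cite[Chapter 7]{BK08}. We check the relations so as to include $p=2$.

\begin{Lemma}\label{L:shift}
Let $\rho\in\kk[u]$ be monic of degree $m$. There is a homomorphism $\iota_\rho:Y_2(m)\to Y_2$ which fixes $d_1(u)$ and $f(u)$, sends $d_2(u)$ to $u^{-m}\rho(u)d_2(u)$, and sends $e^{(r+m)}$ to the coefficient of $u^{-r}$ in $\rho(u)e(u)$ for $r>0$.
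\end{Lemma}
\begin{proof}
Write $\rho=\sum_k\rho_ku^{m-k}$, so that $\iota_\rho(e^{(r)})=\sum_k\rho_ke^{(r-k)}$. Relations \eqref{de}--\eqref{ef} are then preserved by linearity.

For \eqref{ee}, let $\pi:\kk[x,y]\to Y_2$ be the linear map $x^{r-1}y^{s-1}\mapsto e^{(r)}e^{(s)}$. In $Y_2$, relation \eqref{ee} says that $\pi((y-x-1)q)=0$ for $q=(x^{r-1}y^{s-1}-x^{s-1}y^{r-1})/(y-x)$. These $q$ span the symmetric polynomials. The image under $\iota_\rho$ of relation \eqref{ee} for the pair $(r+m,s+m)$ is the same equation with $q$ replaced by $\rho(x)\rho(y)q$. This polynomial is again symmetric.
\end{proof}

\subsection{Simple $U_\chi(\gl_N)$-modules}
Let $\alpha\in\FF_p^a$ and $\beta\in\FF_p^b$ be a non-decreasing pair, and define $M$ and $\rho$ by \eqref{M}. The twist of $M$ by $u^{-a}$ is a $Y_2$-module. Let $\overline M(\alpha,\beta)$ be its pullback along $\iota_\rho$.

\begin{Proposition}\label{P:W}
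$\overline M(\alpha,\beta)$ is a simple $\mathcal W$-module. It determines $\alpha$ and $\beta$ as multisets.
\end{Proposition}
\begin{proof}
Grade $M$ by giving $\xi_{r_1}\otimes\dots\otimes\xi_{r_a}$ degree $\sum_ir_i$. The $e^{(r)}$ have degree $-1$ and the $f^{(r)}$ have degree $1$. So every nonzero $Y_2(m)$-submodule contains a vector $\zeta\ne0$ killed by all $\iota_\rho(e^{(r)})$. For any such vector, $\eta=-\rho(u)e(u)\zeta$ is a polynomial, and $t_{11}\eta+\rho\,t_{12}\zeta=0$. By Lemma~\ref{L:string}(1), $\zeta\in\kk\xi$.

By Lemmas~\ref{L:string}(2) and~\ref{L:high}(2), $\xi$ generates $M$ under the coefficients of $t_{21}=fd_1$. These lie in the image of $\iota_\rho$. Hence $\overline M(\alpha,\beta)$ is simple over $Y_2(m)$.

The line $\kk\xi$ is the common kernel of the $e^{(r)}\in Y_2(m)$. The series $d_1$ and $d_2$ act on it by
\[
\prod_{i=1}^a(1+\alpha_iu^{-1})\qquad\text{and}\qquad\prod_{j=1}^b(1+\beta_ju^{-1}).
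\]
This proves the second assertion. Both series have norm $1$, so the central series $\Nm d_i$ act as $1$. The central elements $(e^{(r)})^p$ and $(f^{(r)})^p$ act nilpotently, and hence as zero. Finally $d_1^{(r)}$ acts as zero for $r>a$, because $T_M$ has degree $a$.
\end{proof}

\begin{Theorem}\label{T:gl}
Let $p$ be any prime, and let $\chi\in\gl_{a+b}^*$ be nilpotent with Jordan blocks of sizes $a\le b$. For each pair of multisets in $\FF_p$ of sizes $a$ and $b$, choose a non-decreasing ordering $(\alpha,\beta)$. The modules $V_\chi(\alpha,\beta)$ which correspond to the $\overline M(\alpha,\beta)$ under \eqref{premet} form a complete set of pairwise non-isomorphic simple $U_\chi(\gl_{a+b})$-modules, and
\[
\dim V_\chi(\alpha,\beta)=p^{\binom{a+b}{2}-a}\prod_{i=1}^a\langle\alpha_i-\beta_i\rangle.
\]
\end{Theorem}
\begin{proof}
By Proposition~\ref{P:W} these modules are simple and pairwise non-isomorphic. Their number equals the number of orbits of $\mathfrak S_a\times\mathfrak S_b$ on $\FF_p^N$, so the list is complete. By \eqref{premet}, $\dim V_\chi(\alpha,\beta)=p^{d_\chi}\dim M$.
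\end{proof}

For $a=b$ this is the formula of \cite[Theorem 5.3]{CHT24}.

\end{document}
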